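\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,longtable}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Energy Storage in Nested Bridge Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the realization of a positive-real function by resistors, inductors and capacitors, without transformers. We say that a network has \emph{order} at most $k$ if it can be assembled recursively, each step connecting at most $k$ smaller networks and any number of inductors and capacitors in an arbitrary topology. We construct functions of degree $4n+1$ that need $\Omega(n\log n/\log k)$ inductors and capacitors in every network of order at most $k$. Hence no synthesis procedure based on bridges of bounded size has linear size, and a realization of linear size must have a $3$-connected minor with $n^{\Omega(1)}$ edges. The bound survives small perturbations of the function.
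\end{abstract}
\maketitle

\section{Introduction}

Passive circuits, and mechanical devices made of springs, dampers and inerters, are designed by choosing a transfer function and then finding a network that realizes it. The number of inductors and capacitors, called storage elements, is at least the degree of the function. With transformers this number is enough. Without them every positive-real function can still be realized, but the classical constructions have exponential size.

These constructions are recursive: they place a few simpler networks on the edges of a fixed graph. For functions of degree two, using a bridge for this graph is known to save a storage element over series and parallel connections. This leads to the following question: `can some better choice of bridges bring the size of the realization down to a constant multiple of the degree?'

The difficulty lies at the frequencies where the function dissipates no power, because there all resistors must be idle at once. A resonator can shield a group of resistors at one frequency, at the price of two storage elements. A balanced bridge can shield a group at many frequencies with no resonator at all. A lower bound has to limit the savings from this second mechanism.

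\subsection{Our contribution}

We answer the question in the negative. We allow each step of the construction to use an arbitrary graph, planar or not, with any number of storage elements. We only bound the number $k$ of dissipative subnetworks that the step connects. Our main theorem gives explicit functions of degree $4n+1$ that need $\Omega(n\log n/\log k)$ storage elements. To our knowledge, the published lower bounds for such networks are all linear in the degree. The theorem also constrains networks of unrestricted topology: if one of them realizes our function with $O(n)$ storage elements, then it contains a $3$-connected piece of polynomial size.

The idea is as follows. Our function behaves like a capacitor whose capacitance decreases slowly over $n$ frequency bands, and it has two nearby lossless frequencies in each band. First, we show that a subnetwork that dissipates in many bands must store much magnetic energy at the lossless frequencies. Second, we show that the lossless frequencies at which a bridge shields all its subnetworks but one produce a matrix of small rank. The trace of this matrix measures the magnetic energy, so such frequencies must be paid for by inductors of the bridge itself. At the other lossless frequencies two subnetworks are active, and each must be shielded further down. Thus each of about $\log n/\log k$ levels of the recursion costs a multiple of $n$ inductors.

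We do not prove a superlinear bound for unrestricted networks, and we prove no upper bound.

\subsection{Literature review}

\citet{Fos24} solved the synthesis problem for lossless networks. \citet{Bru31} showed that every positive-real function can be realized with transformers and with as many storage elements as its degree. \citet{BD49} removed the transformers, using series-parallel networks of exponential size. \citet{Rez54}, \citet{Pan54} and \citet{FG55} saved one storage element per step by means of a bridge. The size remains exponential.

Interest in minimal realizations returned with the inerter of \citet{Smi02} and with the program of \citet{Kal10}. The work closest to ours concerns biquadratic minimum functions, which have degree two and one positive lossless frequency. \citet{HS14} proved that their series-parallel realizations need six storage elements, and \citet{Hug17} proved that almost all of them need five in any topology. Both papers exploit the fact that resistors are idle at the lossless frequency, which is also our starting point. \citet{HMS18} survey the area and its open problems. Recently \citet{Mac26} obtained realizations of linear or log-linear size by allowing negative element values, which we exclude.

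Our proof borrows several classical tools: the identity of \citet{Tel52}, the absence of gain at real frequencies \citep{Tal55}, the Bernstein--Walsh argument \citep{Wal35}, the phase integral of \citet{Bod45}, and the link between the rank of a Loewner matrix and the degree of an interpolant \citep{AA86}. The final count over the levels of a tree resembles the $n\log n$ bound of \citet{Han64} for contact networks.

\subsection{Outline of the paper}

Section~\ref{se:passive} recalls passive networks and Section~\ref{se:nested} defines their order. Section~\ref{se:results} states the results, which are proved in Section~\ref{se:proofs}. Section~\ref{se:remarks} discusses their scope.

\section{Passive networks}\label{se:passive}

A \emph{network} is a finite connected loopless multigraph with two distinct terminals. Each edge $e$ is a resistor, a capacitor or an inductor, with admittance $y_e(s)$ equal to $G_e$, $sC_e$ or $1/(sL_e)$, respectively. All element values are positive.

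We hold the terminals at potentials $1$ and $0$ and orient the edges arbitrarily. For $\Re s>0$, Kirchhoff's laws determine the voltage $v_e(s)$ across each edge. The current $Y(s)$ that enters at the first terminal is the \emph{admittance} of the network, and the network is said to \emph{realize} $Y$. These functions are real and rational. Moreover $Y$ is \emph{positive-real}, that is, $\Re Y(s)>0$ for $\Re s>0$. Its degree is the larger of the degrees of its numerator and denominator in lowest terms. We use the standard Herglotz representation
\begin{equation}\label{eq:herglotz}
\frac{Y(s)}{s}=\alpha+\int_{[0,\infty)}\frac{\dd\nu(\lambda)}{s^2+\lambda^2},
\end{equation}
where $\alpha\ge0$ and $\nu$ is the sum of $(2/\pi)\Re Y(\ii\lambda)\dd\lambda$ and finitely many positive atoms.

Logarithms are natural. We write $A\lesssim B$ if $A\le KB$ for an absolute constant $K$, and $A\asymp B$ if also $B\lesssim A$.

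\section{Nested networks}\label{se:nested}

\begin{definition}\label{de:order}
Let $k\ge2$. A network has \emph{order at most $k$} if
\begin{enumerate}
\item[(a)] it is a single resistor, or
\item[(b)] it is obtained from a connected two-terminal multigraph, called its \emph{frame}, by replacing at most $k$ edges with networks of order at most $k$, called its \emph{children}, and every other edge with a storage element.
\end{enumerate}
\end{definition}

The networks that occur in this recursion are called \emph{parts}. They form a tree, whose root is the whole network. We denote by $\ell_u$ the number of inductors in the frame of a part $u$, not counting those inside its children. For a resistor, $\ell_u=0$.

Series-parallel networks have order at most $2$. So do the networks of Reza, Pantell, Fialkow and Gerst, whose bridges have two dissipative arms. Arbitrary nestings of Wheatstone bridges have order at most $5$. A network of any topology with at most $k$ resistors has order at most $k$. The next example shows why it is not enough to count resonators.

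\begin{example}\label{ex:balance}
Take a Wheatstone bridge whose four arms are equal capacitors. Put a network with admittance $Y_0$ in parallel with one arm, and any dissipative network $w$ on the middle edge. The bridge is balanced at every imaginary zero $\ii\omega\ne0$ of $Y_0$. So a frame without inductors can shield $w$ at arbitrarily many frequencies.
\end{example}

\section{Storage in nested networks}\label{se:results}

Fix $n\ge2$. Let $\tau=1+1/n$ and, for $j=1,\dots,n$, let $\omega_j=16^j$ and $\omega_j'=\tau\omega_j$. We call $\Omega$ the set of these $2n$ frequencies. Define
\begin{equation}\label{eq:rho}
F(\xi)=\left(\frac{4(\xi^2-1)(\xi^2-\tau^2)}{(\xi^2+2\tau)^2}\right)^{2},
\qquad
\rho(\lambda)=\frac{\lambda^2}{1+\lambda^2}\prod_{j=1}^nF(\lambda/\omega_j),
\end{equation}
and
\begin{equation}\label{eq:target}
Y_n(s)=\frac2\pi\int_0^\infty\frac{s\,\rho(\lambda)}{s^2+\lambda^2}\dd\lambda .
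\end{equation}
By the residue theorem, $Y_n$ is rational and finite at infinity, with a simple pole at $-1$ and a pole of order four at each point $-\sqrt{2\tau}\,\omega_j$. It is positive-real of degree $4n+1$, and $\Re Y_n(\ii\omega)=\rho(\omega)$ vanishes on $\Omega$.

\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ such that, for all $n,k\ge2$, every network of order at most $k$ that realizes $Y_n$ has at least $c\,n\log n/\log k$ storage elements.
\end{theorem}

The following consequence makes no assumption on the topology.

\begin{corollary}\label{co:minor}
Suppose that a network realizes $Y_n$ with at most $An$ storage elements, where $n^{c/A}>2$. Then its graph, with an edge added between the terminals, has a $3$-connected minor with at least $n^{c/A}$ edges.
\end{corollary}

The next theorem shows that exactly lossless frequencies are not needed. It applies, for instance, to $Y_n+\varepsilon$, whose real part is bounded away from zero, and to an open set of functions around $Y_n+\varepsilon/2$.

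\begin{theorem}\label{th:robust}
For all $n,k\ge2$ there is $\varepsilon>0$ with the following property. Every network of order at most $k$ whose admittance satisfies $|Y(s)-Y_n(s)|\le\varepsilon$ on $[1,2]$ has at least $(c/3)\,n\log n/\log k$ storage elements.
\end{theorem}

\subsection{Failure of the bound}

The bound needs the absence of transformers, the zeros of $\rho$, and the growth of $\rho$. It can fail when any of them is dropped.

\begin{example}[Transformers]
The procedure of \citet{Bru31} realizes $Y_n$ with ideal transformers and $4n+1$ storage elements.
\end{example}

\begin{example}[No zeros]
The real part of $\sum_j\omega_js/(s+\omega_j)$ at $s=\ii\omega$ is of order $\omega$ on $[4,4\omega_n]$, as is $\rho$ away from its zeros. This function is realized by $n$ parallel branches, each with one resistor and one capacitor.
\end{example}

\begin{example}[No growth]
Connect a resistor in series with $2n$ parallel inductor--capacitor pairs, one tuned to each frequency of $\Omega$. The real part of the admittance has the same positive zeros as $\rho$, and there are only $4n$ storage elements.
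\end{example}

\section{Proofs}\label{se:proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $Y_n$ has a realization of order at most $k$ with at most $N$ storage elements. Clearly $N\ge1$. Taking $c$ small, we may assume that $n$ exceeds a large absolute constant and that
\begin{equation}\label{eq:Nsmall}
N\le\frac{n\log n}{120}.
\end{equation}

For a part $u$, let $Y_u$ be its admittance, $V_u(s)$ the voltage across it inside the whole network, and $Q_u(s)=Y_u(s)V_u(s)/s$ its current divided by $s$. Among all such realizations and their decompositions, choose one with the fewest parts. It has two properties.
\begin{enumerate}
\item[(R1)] No $V_u$ vanishes identically. Otherwise, take a maximal part with $V_u\equiv0$. Its edge does not join the terminals of the frame of its parent. Contracting this edge and deleting the resulting loops preserves the admittance and removes a part.
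\item[(R2)] A part that is not a resistor either has at least two children, or has one child, which is a resistor. Otherwise, a childless part or an only child could be merged into the frame of its parent. The root has a child because $\rho\not\equiv0$.
\end{enumerate}

Define three vectors, indexed by all the capacitors, resistors and inductors contained in $u$, respectively:
\[
x_u(s)=\bigl(\sqrt{C_e}\,v_e(s)\bigr)_e,\qquad
r_u(s)=\bigl(\sqrt{G_e}\,v_e(s)\bigr)_e,\qquad
m_u(s)=\Bigl(\frac{v_e(s)}{s\sqrt{L_e}}\Bigr)_e .
\]
We drop the subscript for the root. Inner products are linear in the first argument. Pairing the currents at $s$ with the voltages at $t$ gives Tellegen's identity
\begin{equation}\label{eq:tellegen}
Q_u(s)\overline{V_u(t)}
=\ip{x_u(s)}{x_u(t)}+\frac1s\ip{r_u(s)}{r_u(t)}+\frac{\bar t}{s}\ip{m_u(s)}{m_u(t)}.
\end{equation}
For the root and $t=s$, this yields
\[
\Re Y_n(s)=\|r(s)\|^2+\bigl(\|x(s)\|^2+\|m(s)\|^2\bigr)\Re s.
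\]
Hence $v_e(\sigma+\ii\omega)=O(\sigma^{-1/2})$ as $\sigma\downarrow0$, for each $\omega>0$. Being rational, $v_e$ has no pole at $\ii\omega$. So \eqref{eq:tellegen} extends to these points, and $\|r(\ii\omega)\|^2=\rho(\omega)$. In particular $r(\ii a)=0$ for $a\in\Omega$.

Let $a\ne b$ be in $\Omega$. Subtract \eqref{eq:tellegen} at $(s,t)=(\ii a,\ii b)$ from the conjugate of \eqref{eq:tellegen} at $(\ii b,\ii a)$. We obtain
\begin{equation}\label{eq:loewner}
\ip{m_u(\ii a)}{m_u(\ii b)}
=\frac{ab}{b^2-a^2}\Bigl(V_u(\ii a)\overline{Q_u(\ii b)}-Q_u(\ii a)\overline{V_u(\ii b)}\Bigr).
\end{equation}

We also need the case $a=b$. Let $\nu_u$ be the measure in \eqref{eq:herglotz} for $Y_u$, and let $\varphi_a(\lambda)=a/(\lambda^2-a^2)$. The imaginary part of \eqref{eq:tellegen} at $s=t=\sigma+\ii a$ reads
\[
|V_u(s)|^2\int\frac{|s|^2\dd\nu_u(\lambda)}{|s^2+\lambda^2|^2}
=\|m_u(s)\|^2+\frac{\|r_u(s)\|^2}{2\sigma}.
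\]
As $\sigma\downarrow0$, we have $\|r_u(s)\|^2=O(\sigma^2)$, and $|s^2+\lambda^2|$ decreases to $|\lambda^2-a^2|$. Monotone convergence gives
\begin{equation}\label{eq:diagonal}
\|m_u(\ii a)\|^2=|V_u(\ii a)|^2\int\varphi_a^2\dd\nu_u
\qquad\text{if }V_u(\ii a)\ne0 .
\end{equation}

The first lemma collects the estimates on $Y_n$ that we use. Let $W_j=[\omega_j/4,\omega_j/2]$.

\begin{lemma}\label{le:target}
The following hold.
\begin{enumerate}
\item[(a)] $\rho(\lambda)\lesssim\lambda$ for $\lambda>0$, $\rho(\lambda)\asymp\lambda$ on each $W_j$, and $\int_0^\infty\rho(\lambda)\lambda^{-2}\dd\lambda\lesssim n$.
\item[(b)] The Gram matrix of $(m(\ii a))_{a\in\Omega}$ has operator norm $\lesssim1$.
\item[(c)] $\|m(\ii\omega_j)-m(\ii\omega_j')\|\lesssim1/n$ for each $j$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:target}]
Uniformly in $\tau\in[1,2]$, we have $\log F(\xi)=O(\xi^2)$ for $0\le\xi\le1/4$, and $\log(F(\xi)/16)=O(\xi^{-2})$ for $\xi\ge4$. Summing geometric series gives
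\[
\rho(\lambda)\asymp
\begin{cases}
\lambda^2&\text{for }0<\lambda\le4,\\
\lambda F(\lambda/\omega_j)&\text{for }\omega_j/4\le\lambda\le4\omega_j,\\
\omega_n&\text{for }\lambda\ge4\omega_n .
\end{cases}
\]
This proves (a).

For the root, $V=1$ and $Q(\ii a)=(2/\pi)\int_0^\infty\rho(\lambda)(\lambda^2-a^2)^{-1}\dd\lambda$ for $a\in\Omega$. So \eqref{eq:loewner} and \eqref{eq:diagonal} give
\[
\ip{m(\ii a)}{m(\ii b)}=\frac2\pi\int_0^\infty\rho\,\varphi_a\varphi_b\dd\lambda
\qquad\text{for all }a,b\in\Omega .
\]
Let $\psi_j(\lambda)=\omega_j\sqrt\lambda/(\lambda^2+\omega_j^2)$. For $a\in\{\omega_j,\omega_j'\}$ we claim that
\[
\sqrt\rho\,|\varphi_a|\lesssim\psi_j
\qquad\text{and}\qquad
\sqrt\rho\,|\varphi_{\omega_j}-\varphi_{\omega_j'}|
=\frac{\sqrt\rho\,(\omega_j'-\omega_j)(\lambda^2+\omega_j\omega_j')}{|\lambda^2-\omega_j^2|\,|\lambda^2-\omega_j'^2|}
\lesssim\frac{\psi_j}{n}.
\]
On $[\omega_j/4,4\omega_j]$ this follows from $\sqrt\rho\lesssim\sqrt\lambda\,|\lambda^2-\omega_j^2|\,|\lambda^2-\omega_j'^2|/\omega_j^4$. Elsewhere it follows from (a) and $|\lambda^2-a^2|\asymp\lambda^2+\omega_j^2$. Finally, $\int_0^\infty\psi_j^2\dd\lambda=1/2$ and, for $i<j$,
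\[
\int_0^\infty\psi_i\psi_j\dd\lambda
=\frac{\omega_i\omega_j\log(\omega_j/\omega_i)}{\omega_j^2-\omega_i^2}
\lesssim(j-i)\,16^{-(j-i)} .
\]
Hence the Gram matrix has bounded absolute row sums, which proves (b). The second claimed inequality proves (c).
\end{proof}

The absence of transformers limits the gain at most frequencies.

\begin{lemma}\label{le:gain}
There is a measurable set $\mathcal W\subset\bigcup_jW_j$ with $\int_{\mathcal W}\dd\omega/\omega\ge n/3$ such that, for every $\omega\in\mathcal W$ and every part $u$,
\[
\|m(\ii\omega)\|^2\lesssim\sqrt n,\qquad
|V_u(\ii\omega)|^2\le\sqrt n,\qquad
|Q_u(\ii\omega)|^2\lesssim n^2\sqrt n .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:gain}]
For real $s>0$ all edge admittances are positive. The potentials lie in $[0,1]$, so $|V_u(s)|\le1$. The current is an acyclic flow of value $Y_n(s)$, and each path of its decomposition crosses $u$ at most once. So $|Q_u(s)|\le Y_n(s)/s\lesssim n$, by Lemma~\ref{le:target}(a). Moreover, $Y_n(s)/s$ is the minimum of $\sum_ey_e(s)v_e^2/s$ over the potentials of the non-terminal vertices. Differentiating at the minimizer gives
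\[
2\|m(s)\|^2\le-s\frac{\mathrm d}{\mathrm ds}\frac{Y_n(s)}s
=\frac4\pi\int_0^\infty\frac{s^2\rho(\lambda)}{(s^2+\lambda^2)^2}\dd\lambda\lesssim1 .
\]

Let $\Delta(s)$ be the determinant of the nodal admittance matrix restricted to the non-terminal vertices. It has degree at most one in each edge admittance and is positive for $s>0$. So it is a Laurent polynomial with at most $N$ nonzero roots $\zeta$, counted with multiplicity, none of them positive. By Cramer's rule, $V_u$, $Q_u$ and the coordinates of $m$ are Laurent polynomials divided by $\Delta$.

Let $f$ be a function of this form with $|f|\le M$ on $(0,\infty)$. Write $-\zeta=z_\zeta^2$ with $\Re z_\zeta>0$. The rational function
\[
f(-z^2)\prod_\zeta\frac{z-z_\zeta}{z+\overline{z_\zeta}}
\]
has no pole in $\Re z>0$ and is bounded by $M$ on the imaginary axis. It is therefore bounded by $M$ in the half-plane. Taking $z^2=-\ii\omega$ gives
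\[
|f(\ii\omega)|\le M\mathrm e^{\gamma(\omega)},
\qquad\text{where}\quad
\gamma(\omega)=\sum_\zeta\log\frac{\sqrt\omega+\sqrt{|\zeta|}}{\bigl|\sqrt\omega-\sqrt{|\zeta|}\bigr|}.
\]
We apply this to $V_u$, to $Q_u$, and to the inner product of $m$ with any fixed unit vector. The three bounds follow on $\mathcal W=\{\omega\in\bigcup_jW_j:\gamma(\omega)\le(\log n)/4\}$.

Each summand of $\gamma$ has integral $\pi^2$ with respect to $\mathrm d\omega/\omega$. By Markov's inequality and \eqref{eq:Nsmall}, the measure of $\mathcal W$ is at least $n\log2-4\pi^2N/\log n\ge n/3$.
\end{proof}

We measure the dissipation and the magnetic energy of a part $u$ by
\[
S_u=\int_{\mathcal W}\frac{\|r_u(\ii\omega)\|^2}{\omega^2}\dd\omega
\qquad\text{and}\qquad
T_u=\sum_{j=1}^n\|m_u(\ii\omega_j)\|^2 .
\]
If $u$ is not a resistor, then $S_u$ is the sum of $S_w$ over its children $w$. By Lemmas~\ref{le:target}(a) and~\ref{le:gain}, the root satisfies
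\begin{equation}\label{eq:root}
S\gtrsim n .
\end{equation}

\begin{lemma}\label{le:dissipation}
Every part $u$ satisfies $S_u\lesssim T_u+\sqrt n\log n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:dissipation}]
Let $\omega\in\mathcal W\cap W_j$ and $a=\omega_j$. For $s,t\in\{\ii\omega,\ii a\}$, the last two terms of \eqref{eq:tellegen} are $O(\sqrt n)$, by Lemmas~\ref{le:target} and~\ref{le:gain}. For the root, the left-hand side does not depend on $t$. The alternating sum of the four identities therefore gives
\[
\|x(\ii\omega)-x(\ii a)\|^2\lesssim\sqrt n .
\]
Put $D=Q_u(\ii\omega)\overline{V_u(\ii\omega)}$. Applying \eqref{eq:tellegen} to $u$, we get $\|x_u(\ii\omega)\|^2\lesssim|D|+\sqrt n$ and then
\[
|Q_u(\ii\omega)|\,|V_u(\ii\omega)-V_u(\ii a)|
\lesssim\bigl((|D|+\sqrt n)\sqrt n\bigr)^{1/2}+\sqrt n .
\]
If $|V_u(\ii\omega)|>2|V_u(\ii a)|$, the left-hand side is at least $|D|/2$. Hence
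\begin{equation}\label{eq:alternative}
|V_u(\ii\omega)|\le2|V_u(\ii a)|\qquad\text{or}\qquad|D|\lesssim\sqrt n .
\end{equation}
We bound the contribution of each case to $S_u$. We ignore the finitely many $\omega$ at which $Y_u$ or $V_u$ has a zero or a pole.

In the first case $V_u(\ii a)\ne0$. We have $\|r_u(\ii\omega)\|^2=|V_u(\ii\omega)|^2\Re Y_u(\ii\omega)$, and $\omega^{-2}\le16\varphi_a(\omega)^2$ on $W_j$. By \eqref{eq:diagonal}, these frequencies of $W_j$ contribute $\lesssim\|m_u(\ii\omega_j)\|^2$. Their total contribution is $\lesssim T_u$.

For the second case let $\chi(s)=Y_u(s)/s$. By \eqref{eq:herglotz}, $\Im\chi\le0$ in the first quadrant. Write $\chi(\ii\omega)=|\chi|\mathrm e^{-\ii\theta}$ with $\theta\in[0,\pi]$. Since $|D|=|\chi||V_u|^2=|Q_u|^2/|\chi|$, Lemma~\ref{le:gain} and \eqref{eq:alternative} give
\begin{equation}\label{eq:light}
\frac{\|r_u(\ii\omega)\|^2}{\omega}=|D|\sin\theta
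\lesssim\sqrt n\,\min\Bigl\{1,|\chi|,\frac{n^2}{|\chi|}\Bigr\}\sin\theta .
\end{equation}
Consider $f=(\chi+1)/(\chi+n^2)=(Y_u+s)/(Y_u+n^2s)$. It has no zero or pole in $\Re s>0$. Its values on $[0,\infty]$ lie in $[n^{-2},1]$, and its argument in the first quadrant lies in $[-\pi,0]$. At $s=\ii\omega$,
\[
-\arg f\ge\frac{-\Im f}{|f|}
=\frac{(n^2-1)|\chi|\sin\theta}{|\chi+1|\,|\chi+n^2|}
\ge\frac18\min\Bigl\{1,|\chi|,\frac{n^2}{|\chi|}\Bigr\}\sin\theta .
\]
Apply Cauchy's theorem to $s^{-1}\log f(s)$ in the first quadrant. Its singularities on the positive imaginary axis are logarithmic and contribute nothing. The imaginary part is Bode's formula
\[
\int_0^\infty-\arg f(\ii\omega)\,\frac{\mathrm d\omega}\omega
=\frac\pi2\log\frac{f(0)}{f(\infty)}\le\pi\log n .
\]
By \eqref{eq:light}, the second case contributes $\lesssim\sqrt n\log n$.
\end{proof}

We now turn to the bridges. A part $u$ is \emph{idle} at $a\in\Omega$ if $V_u(\ii a)=Q_u(\ii a)=0$, and \emph{active} otherwise. Resistors are idle at every $a\in\Omega$. A set $A\subset\Omega$ is \emph{tied} at $u$ if there are polynomials $p,q$ of degree at most $\ell_u$, not both zero, such that
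\begin{equation}\label{eq:tied}
p(a^2)V_u(\ii a)+q(a^2)Q_u(\ii a)=0\qquad\text{for all }a\in A .
\end{equation}
By \eqref{eq:tellegen}, $Q_u(\ii a)\overline{V_u(\ii a)}$ is real, so $(V_u(\ii a),Q_u(\ii a))$ is a complex multiple of a real vector. Passing to the real or the imaginary parts of the coefficients, we may always take $p$ and $q$ real.

\begin{lemma}\label{le:frame}
Let $u$ be a part other than a resistor.
\begin{enumerate}
\item[(a)] There are at most $2\ell_u$ frequencies in $\Omega$ at which $u$ is active and all its children are idle.
\item[(b)] If $u$ has at least two children and $w$ is one of them, then the frequencies at which all children other than $w$ are idle form a set that is tied at $u$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:frame}]
Let $\mathcal D$ be the set of all children in case (a), and of all children but $w$ in case (b). It is nonempty, by (R2) and by assumption, respectively.

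Consider the following homogeneous linear system with a parameter $z$. The unknowns are a potential at each vertex of the frame of $u$, a flow $\eta_e$ on each of its edges, and two numbers $V,Q$. The terminals have potentials $V$ and $0$, and $\eta$ is a flow of value $Q$ between them. With $v_e$ the potential difference across $e$, we require
\begin{gather*}
\eta_e=C_ev_e\ \text{ on capacitors},\qquad zL_e\eta_e+v_e=0\ \text{ on inductors},\\
\eta_e=v_e=0\ \text{ on the edges of }\mathcal D.
\end{gather*}
Exactly $\ell_u$ equations depend on $z$. If all members of $\mathcal D$ are idle at $a$, then the actual voltages, and the actual currents divided by $\ii a$, solve the system with $z=a^2$.

Now let $z=-s^2$ with $s>0$. Take a solution with $(V,Q)\ne(0,0)$ which, in case (b), also satisfies $s\eta_w=Y_w(s)v_w$. Then $(v,s\eta)$ obeys Kirchhoff's laws and the law of every edge of the frame, since the laws on $\mathcal D$ hold trivially. By uniqueness, $V\ne0$ and the actual solution in $u$ at $s$ is a multiple of this one. So every member of $\mathcal D$ has zero voltage at $s$. By (R1), this happens for only finitely many $s$.

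It follows that, over the field $\mathbb R(z)$, the space of pairs $(V,Q)$ attained by solutions has dimension $0$ in case (a). It has dimension at most $1$ in case (b). Indeed, otherwise two solutions with $(V,Q)=(1,0)$ and $(0,1)$ could be evaluated at $z=-s^2$ for all but finitely many $s$, and combined to satisfy the one extra equation.

Choose a basis among the equations, viewed as linear forms over $\mathbb R(z)$. In case (b), this basis together with the forms $V$ and $Q$ is dependent. A minimal dependent subfamily contains $V$ or $Q$. By Cramer's rule, the coefficients of its relation can be taken to be nonzero minors, and every minor has degree at most $\ell_u$ in $z$. The relation is a polynomial identity, so it holds at $z=a^2$ and gives \eqref{eq:tied}.

In case (a), the same argument applies to $V$ and to $Q$ separately. It gives nonzero polynomials $p,q$ of degree at most $\ell_u$ with $p(z)V=q(z)Q=0$ on every solution. If $u$ is active at $a$, then $a^2$ is a root of $pq$.
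\end{proof}

Let $\beta_u$ be the number of frequencies in $\Omega$ at which at least two children of $u$ are active. For fixed $a$, mark the parts that are active and have no active child. Every active part is marked or has a marked descendant. In a rooted tree, the number of vertices with marks under two different children is at most the number of marks. Summing over $a$ and using Lemma~\ref{le:frame}(a), we get
\begin{equation}\label{eq:branching}
\sum_u\beta_u\le2\sum_u\ell_u\le2N .
\end{equation}

\begin{lemma}\label{le:rank}
Every part $u$ satisfies $T_u\lesssim\ell_u+\beta_u+1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:rank}]
For a resistor $T_u=0$. Otherwise, write $\ell=\ell_u$. Let $J$ be the set of indices $j$ such that $u$ has at most one active child at $\omega_j$ and at most one at $\omega_j'$. At most $\beta_u$ indices are outside $J$. Consider the matrix
\[
H=\bigl(\ip{m_u(\ii\omega_i)}{m_u(\ii\omega_j')}\bigr)_{i,j\in J},
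\]
with rows labeled by the $\omega_i$ and columns by the $\omega_j'$. No frequency labels both a row and a column, so \eqref{eq:loewner} applies to every entry. We claim that
\begin{equation}\label{eq:rank}
\operatorname{rank}H\le6\ell .
\end{equation}

We first show that a block whose labels all lie in a tied set has rank at most $2\ell$. Remove the at most $\ell$ rows and columns at which both $p$ and $q$ vanish. At any other label $a$ we have $(V_u(\ii a),Q_u(\ii a))=\kappa_a\,(q(a^2),-p(a^2))$ for a scalar $\kappa_a$. By \eqref{eq:loewner}, the entry $(a,b)$ is
\[
a\kappa_a\cdot b\overline{\kappa_b}\cdot\frac{p(a^2)q(b^2)-q(a^2)p(b^2)}{b^2-a^2}.
\]
The fraction is a polynomial in $a^2$ and $b^2$, of degree less than $\ell$ in $a^2$. So what remains of the block has rank at most $\ell$.

Rows and columns at which $u$ is idle vanish, by \eqref{eq:loewner}. Assign each other label to a child such that all other children are idle there. This splits these labels into classes, one for each child.

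\emph{Case 1: the classes can be grouped into two sets $A$ and $B$, each with more than $\ell$ labels.}
Let $m^\circ\in\mathbb C^\ell$ consist of the coordinates of $m_u$ that belong to the frame. For $a\in A$ and $b\in B$, each child is idle at $a$ or at $b$. Applying \eqref{eq:loewner} to each child gives
\[
\ip{m_u(\ii a)}{m_u(\ii b)}=\ip{m^\circ(\ii a)}{m^\circ(\ii b)} .
\]
So the blocks $(A,B)$ and $(B,A)$ have rank at most $\ell$.

Choose distinct $b_0,\dots,b_\ell\in B$ and scalars $\mu_h$, not all zero, with $\sum_h\mu_hm^\circ(\ii b_h)=0$. By \eqref{eq:loewner} for $u$, every $a\in A$ satisfies
\[
V_u(\ii a)\sum_{h=0}^\ell\frac{b_h\overline{\mu_hQ_u(\ii b_h)}}{b_h^2-a^2}
-Q_u(\ii a)\sum_{h=0}^\ell\frac{b_h\overline{\mu_hV_u(\ii b_h)}}{b_h^2-a^2}=0 .
\]
Multiplying by $\prod_h(b_h^2-a^2)$ gives a relation \eqref{eq:tied} of degree at most $\ell$. If $\mu_h\ne0$, its two polynomials do not both vanish at $b_h^2$, because $u$ is active at $b_h$. Thus $A$ is tied, and by symmetry so is $B$. Adding the ranks of the four blocks gives \eqref{eq:rank}.

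\emph{Case 2: there is no such grouping.}
Suppose first that every class has at most $\ell$ labels. If there are more than $\ell$ labels in all, then some union of classes has between $\ell+1$ and $2\ell$ labels, and its complement has at most $\ell$. So there are at most $3\ell$ labels and \eqref{eq:rank} holds.

Suppose next that one class has more than $\ell$ labels. Then the others have at most $\ell$ labels together. If $u$ has at least two children, the large class is tied by Lemma~\ref{le:frame}(b), and the rank is at most $3\ell$. If $u$ has one child, that child is a resistor by (R2), and Lemma~\ref{le:frame}(a) leaves at most $2\ell$ labels. This proves \eqref{eq:rank}.

Since $m_u$ is a coordinate projection of $m$, Lemma~\ref{le:target}(b) gives $\|H\|\lesssim1$. Hence $|\operatorname{tr}H|\lesssim\ell$. By Lemma~\ref{le:target}(b) and (c),
\[
\sum_{j\in J}\|m_u(\ii\omega_j)\|^2
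\le|\operatorname{tr}H|+\sum_{j\in J}\|m(\ii\omega_j)\|\,\|m(\ii\omega_j)-m(\ii\omega_j')\|
\lesssim\ell+1 .
\]
Each index outside $J$ contributes $\lesssim1$ to $T_u$.
\end{proof}

We can now conclude. By Lemmas~\ref{le:dissipation} and~\ref{le:rank}, there is an absolute constant $K$ such that
\[
S_u\le K(\ell_u+\beta_u)+K\sqrt n\log n\qquad\text{for every part }u .
\]
Call $u$ \emph{large} if $S_u>2K\sqrt n\log n$. The root is large by \eqref{eq:root}, and no resistor is large. Every large part has $S_u\le2K(\ell_u+\beta_u)$, so \eqref{eq:branching} gives
\begin{equation}\label{eq:upper}
\sum_{u\text{ large}}S_u\le6KN .
\end{equation}
There are at most $k+\dots+k^h\le2k^h$ parts at depths $1,\dots,h$. Since $S_u$ is additive over children,
\[
\sum_{u\text{ large, at depth }h}S_u\ \ge\ S-4Kk^h\sqrt n\log n .
\]
By \eqref{eq:root} and because $n$ is large, the right-hand side is at least $S/2$ whenever $k^h\le n^{1/3}$. There are at least $\log n/(3\log k)$ such integers $h\ge0$. Summing over them and comparing with \eqref{eq:upper} gives $N\gtrsim n\log n/\log k$.
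\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:minor}]
Add an edge between the terminals and keep only the block that contains it. The other blocks carry no current. We use the decomposition theorem of \citet{Tut66}: a $2$-connected multigraph is obtained by $2$-sums, along a tree, from cycles, bonds and $3$-connected graphs, each of which is a minor of it.

Root this tree at the piece that contains the added edge. Each piece, without the edge that leads to its parent (or without the added edge, for the root), is a frame. Cycles and bonds can be split into frames with two edges. So the network has order at most $\max\{2,k\}$, where $k$ is the largest number of edges of a $3$-connected minor, or $0$ if there is none. Theorem~\ref{th:main} gives $\max\{2,k\}\ge n^{c/A}>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:robust}]
Suppose not. Then there are an integer $N<(c/3)\,n\log n/\log k$ and a sequence of networks of order at most $k$, each with at most $N$ storage elements, whose admittances converge to $Y_n$ on $[1,2]$.

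We first bound the number of resistors. Replace each maximal part without storage elements by one resistor. Call a part \emph{essential} if its frame has a storage element or if two of its children contain storage elements. There are at most $2N$ essential parts. The other parts that contain storage elements form at most $2N$ chains, each ending just above an essential part.

The edges that such a chain adds are resistors. They meet the rest of the network only at the terminals of the top part of the chain and of the essential part below it. Eliminating all their other vertices by star--mesh transformations leaves at most six resistors. The resulting networks have the same admittances, order at most $k'=\max\{k,7\}$, and a number of edges bounded in terms of $N$ and $k$.

Pass to a subsequence with the same graph, element types and parts, along which each $G_e$, $C_e$ and $1/L_e$ converges in $[0,\infty]$. Delete the edges with limit $0$ and contract those with limit $\infty$. For each $s>0$, the admittances converge to that of the resulting graph, taken to be $0$ for an open circuit and $\infty$ for a short circuit. Indeed, its potentials bound the upper limit by Dirichlet's principle. Its unit current, extended through the contracted edges, bounds the lower limit by Thomson's principle.

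The limit therefore realizes $Y_n$. By induction on the parts, each part becomes an open circuit, a short circuit, or a network of order at most $k'$, after discarding edges that carry no current. Theorem~\ref{th:main} gives $N\ge c\,n\log n/\log k'$. Since $\log k'\le3\log k$, this is a contradiction.
\end{proof}

\section{Concluding remarks}\label{se:remarks}

\subsection{Resonance vs balance}

Lemma~\ref{le:frame}(a) says that shielding all the children of an active part costs inductors in proportion to the number of frequencies. Example~\ref{ex:balance} shows that shielding all children but one can be free. Lemmas~\ref{le:dissipation} and~\ref{le:rank} show that it stops being free when the part carries a substantial share of the dissipation of $Y_n$. None of these lemmas depends on $k$, which enters only through the depth of the tree.

\subsection{Future work}

Our bound becomes linear when $k$ is a fixed power of $n$, so the method gives nothing superlinear for networks with very large $3$-connected pieces. It would be interesting to know whether planarity alone forces superlinear size. We have also made no attempt to optimize $c$, or to estimate the tolerance $\varepsilon$ in Theorem~\ref{th:robust}.

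\section{List of symbols}

\begin{longtable}{p{.16\textwidth}p{.78\textwidth}}
$k$ & bound on the number of children of a part\\
$\ell_u$ & number of inductors in the frame of $u$\\
$m_u,r_u,x_u$ & scaled inductor, resistor and capacitor voltages in $u$\\
$N$ & bound on the number of storage elements\\
$Q_u$ & current through $u$, divided by $s$\\
$S_u$ & weighted dissipation of $u$ on $\mathcal W$\\
$T_u$ & magnetic energy of $u$, summed over the frequencies $\omega_j$\\
$V_u$ & voltage across $u$\\
$\mathcal W$ & frequencies of moderate gain, defined in Lemma~\ref{le:gain}\\
$Y_n$ & target admittance, defined in \eqref{eq:target}\\
$\beta_u$ & number of frequencies in $\Omega$ at which $u$ has at least two active children\\
$\rho$ & real part of $Y_n$ on the imaginary axis, defined in \eqref{eq:rho}\\
$\Omega$ & set of the lossless frequencies $\omega_j,\omega_j'$
\end{longtable}

\end{document}
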